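\documentclass{article}
\usepackage{amsmath,amssymb}

\title{Pfaffian Systems of $A$-Hypergeometric Equations:
Bases for All Parameters and Bases without Apparent Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\QED{ Q.E.D. \par \bigbreak}
\def\CC{{\bf C}}
\def\ZZ{{\bf Z}}
\def\RR{{\bf R}}
\def\QQ{{\bf Q}}
\def\NN{{\bf N}_0}
\def\OO{{\cal O}}
\def\ee{{\bf e}}
\def\pd#1{\partial_{#1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\begin{document}
\maketitle

{\it Abstract}\/:
We give monomial bases of the Pfaffian system of every $A$-hypergeometric system,
and of the related twisted cohomology groups, for every complex parameter.
They are read off from a regular triangulation.
We prove that there is always a basis without apparent singularities,
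and that in general no such basis consists of monomials.
For the order polytope of any finite poset, we determine the standard monomials.

\section{Introduction}

Let $A=(a_1,\ldots,a_n)$ be a $d\times n$ integer matrix and put
$g(x,t)=\sum_j x_jt^{a_j}$.
As functions of $x$, the integrals
$$ \int_C g(x,t)^\alpha t^\gamma \frac{dt}{t}, \qquad
   \int_C \exp(g(x,t))\, t^\gamma \frac{dt}{t} $$
are solutions of $A$-hypergeometric systems $H_A(\beta)$
\cite{gkz-euler}, \cite{adolphson}; for the first integral, a row of ones is added to $A$.
Write $R_n=\CC(x)\langle\pd{1},\ldots,\pd{n}\rangle$.
A basis of $R_n/R_nH_A(\beta)$ over $\CC(x)$ converts the equations into a
{\it Pfaffian system} $\partial F/\partial x_j=P_j(x)F$.
The equations have no singularity on the set $U$ of those $x$ for which $g$ is nondegenerate.
The matrices $P_j$ can still have poles in $U$, at points where the basis degenerates.
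We call these poles {\it apparent singularities}.

Hibi, Nishiyama, and Takayama \cite[Theorems 1 and 2]{hnt} obtained bases
by replacing the toric ideal with an initial ideal.
Their parameters are indeterminate or generic, and their bases of twisted cohomology groups
are valid outside an unspecified analytic set of $x$.
Matsubara-Heo and Telen \cite{mt} obtained bases from likelihood ideals,
also for generic parameters.
At special parameters the size of a basis can increase \cite{mmw}, \cite{berkesch},
and the deformed ideal of \cite{hnt} can have the wrong rank.
For homogeneous $A$ and any $\beta$, Okuyama and Saito \cite{os} described the true
indicial ideal by colon ideals, and Nagamine \cite{nagamine} studied the logarithmic
coefficients at a fake exponent by Stanley-Reisner rings.
For any $A$, Okuyama \cite{okuyama} described the formal series solutions by modules of
finite length, without identifying their length with the rank.

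In this paper, we remove both genericity assumptions of \cite{hnt}.
Theorem \ref{th:basis} gives monomial bases of the Pfaffian system for every $A$,
confluent or not, and every $\beta\in\CC^d$, including the parameters where the rank jumps.
They are described by squarefree monomial ideals in the face ring of a triangulation.
Corollary \ref{cor:indicial} extends Theorem 1 of \cite{hnt}, in its original form, to all $\beta$.
Theorem \ref{th:twisted} gives bases of the twisted cohomology groups for all
$\alpha$ and $\gamma$, integers included.

We then ask for a basis that is valid at every point of $U$.
Theorem \ref{th:free} shows that one exists for every $A$ and $\beta$.
It is obtained by a general position argument, not by a formula.
Theorem \ref{th:nomonomial} shows that it cannot in general be made of monomials,
even for generic $\beta$.
Hence the exceptional hypersurface in Theorem \ref{th:twisted} cannot always be
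reduced to the complement of $U$.

Finally, \cite[Section 4]{hnt} poses the problem of finding a basis for the order polytope
of a finite poset, and solves it for posets that are unions of two chains.
Theorem \ref{th:poset} solves it for all posets.

The questions treated here arise in the application that motivated \cite{hnt}.
The holonomic gradient method integrates a Pfaffian system numerically along a path.
Its parameters are prescribed by a statistical model and need not be generic,
and the path has to avoid all poles of the $P_j$.

\section{Bases for the Pfaffian System at Any Parameter}\label{sec:pf}

We assume only that the columns of $A=(a_{ij})$ span $\ZZ^d$.
Put $\NN=\{0,1,\ldots\}$, $K=\RR_{\geq0}A$, and $Q={\rm conv}(0,a_1,\ldots,a_n)$,
and let $\vol(A)$ be the normalized volume of $Q$.
The left ideal $H_A(\beta)$ of the Weyl algebra $D$ is generated by the toric ideal
$I_A=(\partial^k-\partial^l \,|\, Ak=Al)$ and the operators $E_i-\beta_i$,
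where $E_i=\sum_ja_{ij}\theta_j$ and $\theta_j=x_j\pd{j}$.
We write $|v|=\sum_jv_j$ and $[z]_k=\prod_jz_j(z_j-1)\cdots(z_j-k_j+1)$.
For a set $\sigma$ of indices, $z^\sigma=\prod_{j\in\sigma}z_j$, and $A_\sigma$ is the
submatrix with columns in $\sigma$. Unit vectors are denoted by $\ee_j$.

In order to treat Pfaffian systems and cohomology groups together, we fix a nonempty set
$S\subset\ZZ^d$ with $S+\NN A\subset S$.
Like $\NN A$, it contains a translate of $K\cap\ZZ^d$.
Let $\CC[x][S]$ be the free $\CC[x]$-module with basis $t^u$, $u\in S$, and set
$$ M(S)=\CC[x][S]\Big/\sum_{i=1}^d D_i\,\CC[x][S],\qquad
   D_i=t_i\frac{\partial}{\partial t_i}-\beta_i+\sum_ja_{ij}x_jt^{a_j}. $$
This is a $D$-module on which $\pd{j}$ acts by $\partial/\partial x_j+t^{a_j}$.
Since $\partial^kE_i=(E_i+(Ak)_i)\partial^k$, the correspondence
$\partial^k\leftrightarrow t^{Ak}$ identifies $D/H_A(\beta)$ with $M(\NN A)$.
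We denote by $r(S)$ the dimension of $\CC(x)\otimes M(S)$.

A {\it facet form} is a primitive integral linear form $h$ that is nonnegative on $K$ and
vanishes on a facet of $K$.
The parameter is {\it nonresonant} if $h(\beta)\notin\ZZ$ for all facet forms.
In $M(S)$ we have
\begin{equation}\label{eq:push}
 h(u-\beta)\,t^u=-\sum_jh(a_j)x_jt^{u+a_j}.
\end{equation}
Passing from $u$ to an exponent on the right increases $h$ and decreases no facet form.

Let $w_1,\ldots,w_n$ be positive and linearly independent over $\QQ$.
The regular triangulation $T$ of $K$ consists of the sets $\sigma$ for which some $y\in\RR^d$
satisfies $y\cdot a_j=w_j$ for $j\in\sigma$ and $y\cdot a_j<w_j$ for $j\notin\sigma$.
The columns indexed by a face are linearly independent.
We choose $w$ so that the simplices ${\rm conv}(0,a_j\,|\,j\in\sigma)$ cover $Q$.
This is the condition ${\rm deg}\,{\rm in}_w(I_A)={\rm deg}\,I_A$ of \cite{hnt}
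(see \cite[Theorems 4.16 and 8.8]{sturmfels}).
It holds whenever $w$ is close to $(1,\ldots,1)$, so it does not restrict $A$.
If $\lambda\neq\mu$ are nonnegative real vectors with $A\lambda=A\mu$ and $\supp\mu\in T$, then
\begin{equation}\label{eq:lp}
 w\cdot\mu<w\cdot\lambda,\qquad |\mu|\leq|\lambda|.
\end{equation}
The first inequality follows from the definition of $T$, and the second from
$A\lambda\in|\lambda|Q$.

For a class $c\in\CC^n/\ZZ^n$, put $\tau(c)=\{j\,|\,c_j\notin\ZZ\}$.
Let ${\cal C}$ be the set of classes with $\beta+Ac\subset\ZZ^d$ and $\tau(c)\in T$.
It is finite, because for each maximal face $\sigma$ exactly $|\det A_\sigma|$ of these classes
satisfy $\tau(c)\subset\sigma$.
We call $\lambda\in\CC^n$ {\it admissible} if
$$ \supp\lambda\in T,\qquad \re\lambda_j>0\ \ (j\in\supp\lambda),\qquad \beta+A\lambda\in S. $$
For $c\in{\cal C}$, let $T_c$ be the set of supports of the admissible vectors in $c$.
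Equivalently, if $b\in c$ has support $\tau(c)$, then
$$ T_c=\{\sigma\in T\,|\,\sigma\supset\tau(c),\ \beta+Ab\in S+\ZZ A_\sigma\}. $$
Every face containing a member of $T_c$ is again a member.
Hence the monomials with support in $T_c$ span an ideal $I_c$ of the face ring
$\CC[T]=\CC[z_1,\ldots,z_n]/(z^\sigma\,|\,\sigma\notin T)$.
Let $(Az)$ be the ideal generated by the $d$ forms $\sum_ja_{ij}z_j$, and define
$$ N_c=I_c/(Az)I_c. $$
These forms are a system of parameters of $\CC[T]$, so the $z_j$ are nilpotent on $N_c$.

\begin{lemma}\label{lem:N}
The space $N_c$ is spanned by the $z^\sigma$, $\sigma\in T_c$.
Its dimension is at least the number of maximal faces containing $\tau(c)$.
\end{lemma}

{\it Proof}\/.
Let $z^k$ have support $\sigma\in T_c$, and suppose $k_j\geq2$.
Some linear form in $(Az)$ is $z_j$ plus a combination of the $z_i$, $i\notin\sigma$.
Multiplying it by $z^{k-\ee_j}\in I_c$, we express $z^k$ by monomials of larger support.
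This proves the first claim.
A maximal face $\sigma\supset\tau(c)$ lies in $T_c$, since $S+\ZZ A_\sigma=\ZZ^d$.
For these faces the ideals $z^\sigma\CC[T]$ are free of rank one over $\CC[Az]$,
and their sum is direct.
The second claim follows, since $I_c$ is generated over $\CC[Az]$ by $\dim N_c$ elements.
\QED

Choose $B_c\subset T_c$ so that the $z^\sigma$, $\sigma\in B_c$, form a basis of $N_c$.
Given $T_c$, this is linear algebra over $\QQ$ in which neither $x$ nor $\beta$ appears.

\begin{theorem}\label{th:basis}
Let $\beta\in\CC^d$ be arbitrary.
For each $c\in{\cal C}$ and each $\sigma\in B_c$, take any admissible $\lambda\in c$ with
support $\sigma$.
Then the monomials $t^{\beta+A\lambda}$ form a basis of $\CC(x)\otimes M(S)$, and
$$ r(S)=\sum_{c\in{\cal C}}\dim N_c\geq\vol(A). $$
In particular, if $S=\NN A$ and we write $\beta+A\lambda=Ak$ with $k\in\NN^n$,
then the monomials $\partial^k$ form a basis of $R_n/R_nH_A(\beta)$.
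\end{theorem}

We prove independence by series solutions, as in \cite{hnt}.
Series with coefficients in a face ring, and the degeneration of a semigroup ring along a
triangulation, are tools that we take from Stienstra \cite{stienstra} and
Borisov and Horja \cite{bh}.
To bound the rank for arbitrary $S$ and $\beta$, we center this degeneration at $\beta$.

\medbreak
{\it Proof}\/.
{\it Step 1: independence.}
For $v\in\CC^n$, put $\sigma(v)=\{j\,|\,v_j\notin\NN\}$.
For $c\in{\cal C}$ and $u\in S$, consider the formal series
\begin{equation}\label{eq:series}
 \Phi^c_u=\sum_{-v\in c,\ Av=\beta-u} z^{\tau(c)}\prod_{j=1}^n
 \frac{x_j^{v_j}\exp(z_j\log x_j)}{\Gamma(1+v_j+z_j)}.
\end{equation}
The coefficient of $x^v$ is $z^{\sigma(v)}$ times an invertible power series in $z$.
The monomial $z^{\sigma(v)}$ is zero in $\CC[T]$ unless $\sigma(v)\in T$.
In that case $\sigma(v)\in T_c$, because adding a suitable element of $\NN^n$ to $-v$
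gives an admissible vector with this support.
We may therefore read the coefficients in $N_c[\log x]$.
Term by term, we have $\pd{j}\Phi^c_u=\Phi^c_{u+a_j}$ and
$(E_i-\beta_i+u_i)\Phi^c_u=(Az)_i\Phi^c_u=0$.
Thus $t^u\mapsto\Phi^c_u$ defines a $D$-linear map $\Phi^c$ on $M(S)$.

Give $x^v$ the weight $\re w\cdot v$.
Let $\lambda$ be admissible, and let $x^v$ occur in $\Phi^{c}_{\beta+A\lambda}$ for some $c$.
Take $y$ defining the face $\sigma(v)$. Since $A(v+\lambda)=0$, we have
$$ \re w\cdot(v+\lambda)=\sum_{j\notin\sigma(v)}(w_j-y\cdot a_j)(v_j+\re\lambda_j)\geq0. $$
If equality holds, then $v+\lambda$ is supported on $\sigma(v)$, and so $v=-\lambda$.

Suppose that $\sum_\lambda p_\lambda(x)t^{\beta+A\lambda}=0$ in $M(S)$, where $\lambda$ runs over
the chosen vectors and the polynomials $p_\lambda$ are not all zero.
Among the pairs $(\lambda,k)$ such that $x^k$ occurs in $p_\lambda$, take one for which
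$x^{k-\lambda}$ has least weight. Let $c$ be the class of this $\lambda$.
Apply $\Phi^c$ and take the logarithm-free coefficient of $x^{k-\lambda}$.
By the inequality above, only the terms $x^{-\lambda'}$ of the series
$\Phi^c_{\beta+A\lambda'}$ with $\lambda'\in c$ contribute.
We obtain a relation $\sum_{\sigma\in B}z^\sigma\varepsilon_\sigma(z)=0$ in $N_c$,
where $\emptyset\neq B\subset B_c$ and $\varepsilon_\sigma(0)\neq0$.
Its part of lowest degree contradicts the choice of $B_c$.
It remains to show that $r(S)\leq\sum_c\dim N_c$.

{\it Step 2: reduction to a cone.}
Choose $\kappa\in\RR$ so that $\pi(\zeta)=\re\zeta+\kappa\,{\rm Im}\,\zeta$ satisfies
$\pi(c_j)\notin\ZZ$ for all $c\in{\cal C}$ and $j\in\tau(c)$.
We apply $\pi$ to vectors coordinatewise. Put
$$ S'=S\cap(\pi(\beta)+K). $$
If $h(u-\pi(\beta))<0$, then $h(u-\beta)\neq0$.
Repeated use of (\ref{eq:push}) therefore shows that $M(S')\to M(S)$ is surjective.

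Let ${\cal L}$ be the set of vectors that are admissible when $\re$ is replaced by $\pi$.
The supports of the vectors in ${\cal L}\cap c$ again form $T_c$.
We claim that $\lambda\mapsto\beta+A\lambda$ is a bijection from ${\cal L}$ to $S'$.
Given $u\in S'$, take a maximal face $\sigma$ whose cone contains $u-\pi(\beta)$, and solve
$A\lambda=u-\beta$ with $\supp\lambda\subset\sigma$.
Then $\pi(\lambda)\geq0$.
If $\pi(\lambda_j)=0$, then $\lambda_j$ is an integer by the choice of $\kappa$, so it is $0$.
Hence $\lambda\in{\cal L}$.
Conversely, $u$ determines $\pi(\lambda)$ by (\ref{eq:lp}), hence $\supp\lambda$, hence $\lambda$.

{\it Step 3: degeneration.}
Specialize $x_j=\epsilon^{w_j}$ with $\epsilon>0$, and use the basis
$\xi_\lambda=\epsilon^{w\cdot\pi(\lambda)}t^{\beta+A\lambda}$, $\lambda\in{\cal L}$, of $V=\CC[S']$.
For an integer $p$, let $V_p$ be the finite-dimensional span of the $\xi_\lambda$ with
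$|\pi(\lambda)|\leq p$.
Let $\mu\in{\cal L}$ satisfy $A\mu=A(\lambda+\ee_j)$. By (\ref{eq:lp}),
$$ x_jt^{a_j}\xi_\lambda=\epsilon^\delta\xi_\mu,\qquad \delta\geq0,\qquad
   |\pi(\mu)|\leq|\pi(\lambda)|+1. $$
Here $\delta=0$ exactly when $\supp(\lambda+\ee_j)\in T$, and then $\mu=\lambda+\ee_j$.
As $\epsilon\to0$, the matrix of $D_i:V_{p-1}\to V_p$ therefore tends to that of
$D_i^0=\sum_ja_{ij}\vartheta_j$, where
$$ \vartheta_j\xi_\lambda=\lambda_j\xi_\lambda+\xi_{\lambda+\ee_j} $$
and the last term is omitted if $\supp(\lambda+\ee_j)\notin T$.
Put $r_p=\dim V_p/\sum_iD^0_iV_{p-1}$.
The rank of a matrix does not increase under specialization or in a limit.
Hence $V_p$ spans a subspace of dimension at most $r_p$ in $\CC(x)\otimes M(S)$.
By Step 2, it suffices to prove that $r_p=\sum_c\dim N_c$ for large $p$.

{\it Step 4: computation of the limit.}
The operators $\vartheta_j$ preserve the span $V^c$ of the $\xi_\lambda$ with $\lambda\in c$.
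Let $b\in c$ satisfy $0\leq\pi(b_j)<1$ for all $j$. Its support is $\tau(c)$.
Each $\lambda\in{\cal L}\cap c$ is $b+k$ with $k\in\NN^n$. Define
$$ V^c\longrightarrow\CC[T],\qquad \xi_{b+k}\longmapsto z^{\tau(c)}[z-b]_k. $$
For every $k\in\NN^n$, the polynomial on the right is $z^{\supp(b+k)}$ times a polynomial
that does not vanish at $0$.
In particular it is zero in $\CC[T]$ if $\supp(b+k)\notin T$.
The identity $z_j[z-b]_k=(b_j+k_j)[z-b]_k+[z-b]_{k+\ee_j}$ now shows that
$\vartheta_j$ becomes multiplication by $z_j$.
The terms of highest degree, $z^{\tau(c)}z^k$, are distinct nonzero monomials of $\CC[T]$.
So the map identifies $V^c$ with an ideal $G_c$, and the filtration by the $V_p$ with
a shift of the filtration by degree.

The associated graded module of $G_c$ is an ideal of $\CC[T]$.
Its Koszul homology with respect to the system of parameters $Az$ is finite-dimensional,
so it vanishes in large degrees.
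By the long exact sequences of the filtered Koszul complex, the natural maps between the
spaces $V_p/\sum_iD_i^0V_{p-1}$ are bijective for large $p$.
Thus $r_p=\sum_c\dim G_c/(Az)G_c$ for large $p$.
The module $G_c/(Az)G_c$ is supported at $z=0$, and the localizations of $G_c$ and $I_c$ at
this point are equal. Therefore $G_c/(Az)G_c\simeq N_c$.
The inequality $r(S)\geq\vol(A)$ follows from Lemma \ref{lem:N}.
\QED

\begin{example}\rm
Let $A=\left(\begin{smallmatrix}1&1&1&1\\0&1&3&4\end{smallmatrix}\right)$,
$\beta=(1,2)^T$, and $S=\NN A$. This is the standard example of a rank jump \cite{SST}.
Let $T$ have the single maximal face $\{1,4\}$.
The three classes of $(1-i/4,0,0,i/4)$, $i=1,2,3$, have $\dim N_c=1$.
For $c=0$, the points $\beta+a_1$ and $\beta+a_4$ lie in $S$ but $\beta$ does not.
Hence $I_0=(z_1,z_4)$ and $\dim N_0=2$.
We obtain the basis
$\{\pd{2}^2,\ \pd{1}\pd{3},\ \pd{1}\pd{4},\ \pd{2}\pd{4},\ \pd{3}^2\}$,
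although $\vol(A)=4$.
\end{example}

In two important cases, the sets $B_c$ have a closed form.
Fix an interior point $q$ of $K$ such that $A_\sigma^{-1}q$ has no zero coordinate for any
maximal face $\sigma$, and put
$\sigma^-=\{j\in\sigma\,|\,(A_\sigma^{-1}q)_j<0\}$.

\begin{corollary}\label{cor:closed}
Suppose that $S=\ZZ^d$ or that $\beta$ is nonresonant.
Then $r(S)=\vol(A)$, and we may take
$B_c=\{\tau(c)\cup\sigma^-\,|\,\sigma\supset\tau(c)\mbox{ a maximal face}\}$.
\end{corollary}

{\it Proof}\/.
If $\beta$ is nonresonant, no facet of $K$ contains the columns of $\tau(c)$.
Their sum is then interior to $K$, so $S+\ZZ A_{\tau(c)}=\ZZ^d$.
Thus in both cases $T_c$ consists of all faces containing $\tau(c)$.
We now use the shelling argument of Kind and Kleinschmidt \cite{kk}.
A face $\rho$ satisfies $\sigma^-\subset\rho\subset\sigma$ for exactly one maximal face $\sigma$,
namely the one whose cone contains $\sum_{j\in\rho}a_j+\epsilon q$ for small $\epsilon>0$.
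If $y_\sigma$ denotes the vector defining $\sigma$, then this $\sigma$ is the unique maximizer of
$y_\sigma\cdot q$ among the maximal faces containing $\rho$.
Let $\rho\in T_c$ and $j\in\rho\setminus(\tau(c)\cup\sigma^-)$.
As in Lemma \ref{lem:N}, $z^\rho$ is a combination in $N_c$ of the monomials
$z^{\rho\setminus j}z_i$, $i\notin\sigma$.
Their supports belong to maximal faces $\sigma'\neq\sigma$ that contain $\sigma^-$,
so $y_{\sigma'}\cdot q<y_\sigma\cdot q$.
By induction the stated monomials span $N_c$, and by Lemma \ref{lem:N} they form a basis.
\QED

Let us return to the formulation of \cite{hnt}, with $S=\NN A$.
Let $\tilde J_\beta\subset\CC[\theta]$ be generated by the $E_i-\beta_i$ and the $[\theta]_k$ with
$\partial^k\in{\rm in}_w(I_A)$.
Consider the vectors $v$ with $Av=\beta$ and $\sigma(v)\in T$.
For such a $v$, let $c$ be the class of $-v$, and let $N_{<v}\subset N_c$ be the submodule generated by the
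$z^{\sigma(v')}$ with $v'-v\in\ker_\ZZ A$ and $w\cdot(v'-v)<0$. Put
$$ J_\beta=\{p\in\CC[\theta]\,|\,p(v+z)z^{\sigma(v)}\in N_{<v}\mbox{ for all such }v\}. $$

\begin{corollary}\label{cor:indicial}
For every $\beta$, any basis of $\CC[\theta]/J_\beta$ is a basis of $R_n/R_nH_A(\beta)$.
Moreover $\tilde J_\beta\subset J_\beta$, with equality if
$\dim\CC[\theta]/\tilde J_\beta\leq\vol(A)$.
\end{corollary}

{\it Proof}\/.
In a fixed class the vectors $v$ are totally ordered by weight, and each has finitely many
predecessors.
If $\lambda$ is admissible and $\beta+A\lambda=Ak$, then $\sigma(k-\lambda)\subset\supp\lambda$.
So the $z^{\sigma(v)}$ generate $N_c$.
Adjoining them in order gives a filtration of $N_c$ with quotients
$\CC[z]/(N_{<v}:z^{\sigma(v)})$.
By the Chinese remainder theorem, $\dim\CC[\theta]/J_\beta=\sum_c\dim N_c=r(S)$.

Suppose that $\sum_{k\in\ZZ^n}x^kp_k(\theta)\in H_A(\beta)$, and let $k_0$ be the index of least weight.
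Apply this operator to $\Phi_0^c$.
The coefficient of $x^{k_0+v}$ shows that $p_{k_0}(v+z)z^{\sigma(v)}\in N_{<v}$.
Hence $p_{k_0}\in J_\beta$.
It follows that polynomials independent modulo $J_\beta$ are independent over $\CC(x)$
modulo $R_nH_A(\beta)$.
Taking the operators $E_i-\beta_i$ and $[\theta]_k-x^{k-l}[\theta]_l$, where $Ak=Al$ and
$w\cdot k>w\cdot l$, we get $\tilde J_\beta\subset J_\beta$.
The last claim follows from $r(S)\geq\vol(A)$.
\QED

For generic $\beta$ the two ideals are equal, and we recover Theorem 1 and Corollary 1 of \cite{hnt}.
For homogeneous $A$, the description of the indicial ideal by colon ideals is due to
Okuyama and Saito \cite{os}. In that case Corollary \ref{cor:indicial} is essentially a consequence of
their work and \cite[Chapter 2]{SST}.

\section{Bases of Twisted Cohomology Groups at Any Parameter}\label{sec:twisted}

Let $U$ be the set of $x\in\CC^n$ such that, for each face of $Q$ not containing $0$,
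the sum of the terms of $g$ on that face has no critical point in $(\CC^*)^d$.
Its complement is the hypersurface defined by the principal determinants of the facets of $Q$
not containing $0$ \cite[Chapter 10]{gkz-book}.
Let $\OO$ be the coordinate ring of $U$. We write $M_U(S)=\OO\otimes M(S)$ and denote the fiber at $x$ by $M_x(S)$.
By \cite[Section 3]{adolphson}, the principal symbols of the $E_i$ and of the elements of $I_A$
have no common zero over $U$ outside the zero section.
Hence $\OO\otimes D/H_A(\beta)$ is finitely generated over $\OO$.

\begin{lemma}\label{lem:proj}
The $\OO$-module $M_U(S)$ is finitely generated and projective of rank $r(S)$.
If $\beta$ is nonresonant, then $M_U(S)\to M_U(\ZZ^d)$ is an isomorphism.
\end{lemma}

{\it Proof}\/.
The set $S'$ of Step 2 lies in a translate of $K\cap\ZZ^d$, so it is a finite union of sets $u+\NN A$.
The class of $t^u$ is annihilated by $H_A(\beta-u)$.
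Hence $M(S)$ is a quotient of a finite sum of $A$-hypergeometric modules, and $M_U(S)$ is
finitely generated. It carries a connection, so it is projective.
For nonresonant $\beta$, the map is surjective by (\ref{eq:push}), and the ranks agree by
Corollary \ref{cor:closed}.
\QED

For a multivalued function $\Psi$, put $\nabla=d+d\log\Psi\wedge$, with differentiation in $t$ only.
We consider the cohomology of $\nabla$ on algebraic forms, and we write $dt/t$ for the product of the $dt_i/t_i$.
For Euler integrals, let $f_1,\ldots,f_k$ be Laurent polynomials in $t_1,\ldots,t_m$ whose
coefficients are the $x_j$.
Let $A$ be the matrix of exponents of $y_1f_1+\cdots+y_kf_k$, so that $d=k+m$
and the columns fall into $k$ blocks.
Let $X_x$ be the complement of $f_1\cdots f_k=0$ in $(\CC^*)^m$.

\begin{theorem}\label{th:twisted}
For arbitrary complex parameters $\alpha$ and $\gamma$, the following statements hold for all $x$
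outside an algebraic hypersurface.
\begin{enumerate}
\item[{\rm (i)}] Let $\Psi=\exp(g)t^\gamma$, $\beta=-\gamma$, and $S=\ZZ^d$.
Then the forms $t^{\beta+A\lambda}dt/t$ given by Theorem \ref{th:basis} and
Corollary \ref{cor:closed} are a basis of $H^d((\CC^*)^d,\nabla)$.
\item[{\rm (ii)}] Let $\Psi=f_1^{\alpha_1}\cdots f_k^{\alpha_k}t^\gamma$ and $\beta=(\alpha,-\gamma)$.
Let $T_c$ consist of the faces that contain $\tau(c)$ and meet every block, and choose $B_c$ accordingly.
For each $c$ and $\sigma\in B_c$, take $\lambda\in c$ with support $\sigma$ and with
$\re\lambda_j>0$ on $\sigma$.
Then the forms
$$ \frac{t^p}{f_1^{l_1}\cdots f_k^{l_k}}\frac{dt}{t},\qquad (l,p)=\beta+A\lambda, $$
are a basis of $H^m(X_x,\nabla)$.
\end{enumerate}
\end{theorem}

{\it Proof}\/.
By Theorem \ref{th:basis} and Lemma \ref{lem:proj}, it suffices to identify each group with a fiber $M_x(S)$.
In case (i), the group is $M_x(\ZZ^d)$ by definition.

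In case (ii), multiplication by $f_i$ identifies the complexes for $\alpha$ and $\alpha-\ee_i$,
and it respects the proposed bases.
So we may assume that $-1\leq\re\alpha_i<0$. Take $S=\NN^k\times\ZZ^m$.
The integer $l_i$ is $\alpha_i$ plus the sum of the $\lambda_j$ in the $i$th block.
It is nonnegative exactly when $\supp\lambda$ meets that block.
Hence $T_c$ and the admissible vectors for $S$ are as stated.

Since $[\alpha]_l\neq0$, the rule $y^lt^p\mapsto[\alpha]_l\,y^lt^p$ is a linear automorphism of $\CC[S]$.
For $i\leq k$, it sends $D_i(y^lt^p)$ to
$$ (l_i-\alpha_i)[\alpha]_l\,(1-y_if_i)\,y^lt^p. $$
These elements span the ideal generated by the $1-y_if_i$.
Therefore $y^lt^p\mapsto[\alpha]_lf^{-l}t^p$ identifies $\CC[S]/\sum_{i\leq k}D_i\CC[S]$
with the coordinate ring of $X_x$.
On this ring $D_{k+j}$ acts by $\varphi\mapsto\Psi^{-1}t_j\,\partial(\Psi\varphi)/\partial t_j$.
Thus $M_x(S)=H^m(X_x,\nabla)$.
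\QED

\begin{example}\rm
Let $f$ be the generic polynomial with support $\{0,1\}^3$.
For generic parameters, \cite[Example 1]{hnt} gives a basis of six forms.
Take $\alpha=0$ and $\gamma=0$, and let $T$ consist of the chains in $\{0,1\}^3$.
Then ${\cal C}=\{0\}$, and $I_0$ is the ideal generated by all the variables.
A basis of $N_0$ consists of the eight variables and $z_{100}z_{110}$.
Hence $H^3(X_x,\CC)$ has the basis of nine forms
$$ \frac{t^a}{f}\frac{dt}{t}\quad(a\in\{0,1\}^3),\qquad \frac{t_1^2t_2}{f^2}\frac{dt}{t}. $$
\end{example}

\section{Bases without Apparent Singularities}\label{sec:free}

We now allow linear combinations of monomials with coefficients in $\OO$.

\begin{theorem}\label{th:free}
For every $A$, $\beta$, and $S$, the $\OO$-module $M_U(S)$ is free.
Consequently, every $A$-hypergeometric system has a Pfaffian form that is equivalent to it, and
has no pole, on the whole of $U$.
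In both cases of Theorem \ref{th:twisted}, there are forms with coefficients in $\OO$ that
give a basis of the twisted cohomology group at every $x\in U$.
\end{theorem}

The proof follows the cancellation argument of Bass \cite{bass}.
The rank may be smaller than $\dim U$, so we use the torus action to lower the dimension.

\medbreak
{\it Proof}\/.
The operators $D_i$ involve only the sums of the $x_j$ over equal nonzero columns.
Pulling back along this linear map, we may assume that the columns are distinct and nonzero.
Grade $\OO$ and $M=M_U(S)$ by $\deg x_j=-a_j$ and $\deg t^u=u$.
The variables that belong to vertices of $Q$ are units of $\OO$.
So all orbits of the corresponding action of $(\CC^*)^d$ on $U$ have dimension $d$,
and therefore they are closed.
If $x\in U$ has support $\sigma$, its orbit has coordinate ring $\CC[\ZZ A_\sigma]$.
Thus the fiber $Y_x$ of a graded module $Y$ is graded by $\ZZ^d/\ZZ A_\sigma$,
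and $Y_u\to(Y_x)_u$ is surjective for each $u\in\ZZ^d$.

We first show that $Y=M$ satisfies
\begin{equation}\label{eq:large}
 \dim(Y_x)_u\geq\#\sigma-d+1\qquad(x\in U,\ \sigma=\supp x,\ u\in\ZZ^d).
\end{equation}
The space $(M_x)_u$ is a fiber, at a nondegenerate point, of the module defined by the matrix
$A_\sigma$, the lattice $\ZZ A_\sigma$, the parameter $\beta-u$, and the nonempty set
$(S-u)\cap\ZZ A_\sigma$.
By Theorem \ref{th:basis} and Lemma \ref{lem:proj}, its dimension is at least the normalized
volume of $Q$ in this lattice.
A triangulation of $Q$ that uses $0$ and all columns of $A_\sigma$ as vertices has at least
$\#\sigma+1-d$ maximal simplices. This proves (\ref{eq:large}).

Next, $M$ is the localization of a finitely generated graded $\CC[x]$-module.
That module has a finite graded free resolution, whether or not the grading is positive
\cite[Proposition 8.18]{ms}.
Since $M$ is projective, we get $M\oplus F\simeq F'$ with $F$ and $F'$ graded free of finite rank.
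Let $\sigma_0$ index the nonzero vertices of $Q$.
Graded free modules of rank one are isomorphic if their generators have the same degree modulo
$\ZZ A_{\sigma_0}$.
A general point with support $\sigma_0$ lies in $U$, and comparing the graded fibers at this point
shows that $F'\simeq F''\oplus F$ with $F''$ graded free.

It remains to cancel the summands of $F$ one at a time.
Condition (\ref{eq:large}) is preserved by shifts of degree and by adding summands.
So it suffices to show that a graded isomorphism $Y\oplus\OO\simeq Y'\oplus\OO$ implies
$Y\simeq Y'$ when $Y$ is finitely generated, projective, and satisfies (\ref{eq:large}).
We have $Y'\simeq(Y\oplus\OO)/\OO(p,a)$, where $(p,a)$ has degree $0$ and vanishes nowhere.
Let $W$ be a finite-dimensional space that generates $Y_0$ over $\OO_0$.
It maps onto every $(Y_x)_0$. For a fixed $\sigma$, consider
$$ Z_\sigma=\{(x,q)\in U\times W\,|\,\supp x=\sigma,\ p(x)+a(x)q(x)=0\}. $$
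On this set $a(x)\neq0$. Hence (\ref{eq:large}) gives $\dim Z_\sigma\leq\dim W+d-1$.
The fibers of $Z_\sigma\to W$ are unions of $d$-dimensional orbits, so the image has dimension
less than $\dim W$.
Therefore $p'=p+aq$ vanishes nowhere for general $q\in W$.
Then $Y=Y''\oplus\OO p'$ for some graded $Y''$, and
$$ Y'\simeq(Y\oplus\OO)/\OO(p',a)\simeq Y''\oplus\OO\simeq Y. $$
This proves that $M\simeq F''$. The other claims follow from $M(\NN A)=D/H_A(\beta)$
and the proof of Theorem \ref{th:twisted}.
\QED

\begin{corollary}\label{cor:uniform}
Suppose that the rank of $H_A(\beta)$ does not depend on $\beta$.
Then one set of operators in $\OO\langle\pd{1},\ldots,\pd{n}\rangle$ gives a basis for
all $\beta\in\CC^d$ and at all $x\in U$.
\end{corollary}

{\it Proof}\/.
Form $M_U(\NN A)$ over $\OO[s]$, with indeterminates $s_i$ in place of the $\beta_i$.
It is finitely generated, since the principal symbols do not involve $s$.
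Its fibers have constant dimension, so it is projective.
By Lindel's theorem \cite{lindel}, a finitely generated projective module over a polynomial ring over
a smooth affine $\CC$-algebra is extended from that algebra.
Our module is therefore free, by Theorem \ref{th:free} for $\beta=0$.
Finally, $\partial^ks_i\equiv\partial^kE_i$, so a basis can be written without $s$.
\QED

The hypothesis is clearly necessary.
For pointed $A$, it holds exactly when $\CC[\partial]/I_A$ is Cohen-Macaulay \cite{mmw}.

We now show that monomials do not suffice in Theorem \ref{th:free}.
For forms of degree $m$, the exponents span the lattice of $u$ with $|u|\equiv0 \bmod m$.
We keep the standard coordinates, since the span of the $D_i$ does not depend on the coordinates.
We begin with binary forms $f=\sum_{j=0}^mx_jt^{a_j}$, where $a_j=(m-j,j)$ and $m\geq3$.
Here $U$ is defined by $x_0x_m\Delta\neq0$, and the discriminant $\Delta$ is irreducible of
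degree $2m-2$. On $U$, the forms $F_i=t_i\,\partial f/\partial t_i$ are coprime.
Let $M^e$ be defined like $M_U(S)$, using all $u\in\ZZ^2$ with $|u|\equiv e\bmod m$.
Translating $u$ and $\beta$ by the same integer vector changes $e$ and gives an isomorphic module.
So $M^e$ is projective of rank $m$.

\begin{lemma}\label{lem:binary}
Let $\beta_1,\beta_2$ be algebraically independent over $\QQ$.
If the monomials $t^u$, $u\in B$, form a basis of $M^e$ at every point of $U$,
then all of them, with at most one exception, have the same degree.
\end{lemma}

{\it Proof}\/.
Let $x^0$ be the point $f=-t_1^m-t_2^m$, and put $\zeta_i=(u_i-\beta_i)/m$.
The relations at $x^0$ are $t^{u+m\ee_i}=\zeta_it^u$.
They say that $t^u/\Gamma(\zeta_1)\Gamma(\zeta_2)$ depends only on $u$ modulo $m$.
Hence $B$ contains exactly one point of each class modulo $m\ZZ^2$ with $|u|\equiv e$.

Let $P_j$ be the matrix of $\pd{j}$ in the basis $B$, and fix $0<j<m$.
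The monomials $t^{u+(m,m)}$, $u\in B$, are expressed in this basis by the matrix
$\partial P_j/\partial x_{m-j}+P_jP_{m-j}$.
Put $\delta=a_j/m$. For $u\in B$, define $p=p(u)\in\ZZ^2$ by $u+a_j+mp\in B$.
Taking traces at $x^0$, we obtain
\begin{equation}\label{eq:trace}
 \frac{\partial\,{\rm tr}\,P_j}{\partial x_{m-j}}(x^0)
 =\sum_{u\in B}(\zeta_1\zeta_2-\varphi_1\varphi_2),\qquad
 \varphi_i=\frac{\Gamma(\zeta_i+\delta_i)\,\Gamma(\zeta_i+p_i+1)}
                {\Gamma(\zeta_i+\delta_i+p_i)\,\Gamma(\zeta_i)}.
\end{equation}
Each $\varphi_i$ lies in $\QQ(\zeta_i)$, and it is a polynomial if $p_i\in\{0,-1\}$.
By induction on $|p_i|$, its expansion at infinity is
\begin{equation}\label{eq:expansion}
 \varphi_i=\zeta_i+p_i(1-\delta_i)
 -\frac{\delta_i(1-\delta_i)\,p_i(p_i+1)}{2\zeta_i}+O(\zeta_i^{-2}).
\end{equation}

Let $B_0$ be a translate of $\{u\in\NN^2\,|\,|u|=m-1\}$ with degree congruent to $e$.
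It is a basis at every point of $U$.
Indeed, after undoing the translation, (\ref{eq:push}) removes negative exponents.
Every form of degree at least $2m-1$ lies in $(F_1,F_2)$, so the $D_i$ then reduce the degree to $m-1$.
For $B_0$, all $p_i$ are $0$ or $-1$, and the sum in (\ref{eq:trace}) is a polynomial in $\beta$.
The change of basis from $B_0$ to $B$ has a determinant that is a unit of $\OO$, that is,
a constant times a Laurent monomial in $x_0,x_m,\Delta$.
So the values of (\ref{eq:trace}) for $B$ and $B_0$ differ by a rational number.
By algebraic independence, the rational function (\ref{eq:trace}) for $B$ is a polynomial as well.
By (\ref{eq:expansion}), the coefficient of $\beta_2/\beta_1$ in its expansion is
$$ \tfrac12\,\delta_1(1-\delta_1)\sum_{u\in B}p_1(p_1+1). $$
All terms are nonnegative, so each $p_1$ is $0$ or $-1$. The same holds for $p_2$.
Letting $j$ vary, we find that $|u_i-u_i'|<m$ for all $u,u'\in B$.

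After a translation, we thus have $B=\{u\in\{0,\ldots,m-1\}^2\,|\,|u|\equiv e\}$ with $0\leq e<m$.
This set has $e+1$ points of degree $e$ and $m-1-e$ points of degree $e+m$.
We must exclude the case $1\leq e\leq m-3$.
Consider the $2e+2$ forms $t^uF_i$ with $u\in\NN^2$ and $|u|=e$.
Let $\Delta'$ be the determinant of their coefficients at the $2e+2$ monomials of degree $e+m$ outside $B$.
It is nonzero at $x^0$.
It vanishes at $f=(t_1+t_2)^m$, where $t_2F_1=t_1F_2$ and $x_0x_m\neq0$.
Its degree is $2e+2<\deg\Delta$.
Hence $\Delta'$ has an irreducible factor other than $x_0,x_m,\Delta$, and it vanishes at a point of $U$.
At that point there are forms $h_1,h_2$ of degree $e$, not both zero, such that $h_1F_1+h_2F_2$ is supported on $B$.
This form is nonzero, because $F_1,F_2$ are coprime of degree $m>e$.
Then $D_1h_1+D_2h_2$ is a nontrivial relation among the $t^u$, $u\in B$, which is a contradiction.
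\QED

\begin{theorem}\label{th:nomonomial}
Let $g$ be the generic ternary form of degree $14$, and let $\beta_1,\beta_2,\beta_3$ be
algebraically independent over $\QQ$.
Then, for any $S$, no set of monomials is a basis of $M_x(S)$ at every $x\in U$.
\end{theorem}

{\it Proof}\/.
Put $m=14$ and $\Lambda=\{u\in\ZZ^3\,|\,|u|\equiv0\bmod m\}$.
By Lemma \ref{lem:proj}, we may take $S=\Lambda$.
Suppose that $B\subset\Lambda$ gives a basis everywhere.
The point $g=-t_1^m-t_2^m-t_3^m$ shows that $B$ is a system of representatives of the group
$\Lambda/m\ZZ^3$, which has order $196$.
If $f$ is a nondegenerate binary form, then $g=f(t_1,t_2)-t_3^m$ lies in $U$.
The fiber there is the direct sum of the fibers of the $M^e$, $e\in\ZZ/m\ZZ$, and $t^u$
corresponds to a nonzero multiple of $t_1^{u_1}t_2^{u_2}$.
Apply Lemma \ref{lem:binary}, and do the same for the other two variables.
After removing at most $3m=42$ points from $B$, we obtain that, for each $i$,
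\begin{equation}\label{eq:depends}
 |u|-u_i \ \mbox{ depends only on the class of $u_i$ modulo $m$.}
\end{equation}

The subgroup $\{0,(0,7,7),(7,0,7),(7,7,0)\}$ has $49$ cosets, so one of them contains no removed point.
Write its representatives as $u,u+v^1,u+v^2,u+v^3$, where $v^i_i\equiv0$ and
$v^j_i\equiv7 \bmod 14$ for $j\neq i$.
By (\ref{eq:depends}), we have $|v^i|-v^i_i=0$, and $b_i=|v^j|-v^j_i$ is the same for both $j\neq i$.
Note that $b_i\equiv7\bmod14$.
Summing over $i$ for a fixed $j$ gives $\sum_{i\neq j}b_i=2|v^j|\equiv0\bmod28$.
Hence
$$ 2b_1=(b_1+b_2)+(b_1+b_3)-(b_2+b_3)\equiv0\bmod28, $$
which contradicts $b_1\equiv7\bmod14$.
\QED

\section{Order Polytopes of Arbitrary Posets}\label{sec:poset}

Let $P$ be a finite poset and ${\cal J}(P)$ its lattice of poset ideals.
Let $A$ be the matrix of the order polytope.
Its columns are indexed by ${\cal J}(P)$, and its Euler operators are
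$E_0=\sum_\alpha\theta_\alpha$ and $E_p=\sum_{\alpha\ni p}\theta_\alpha$, $p\in P$.
By \cite{hibi}, we can choose $w$ so that ${\rm in}_w(I_A)$ is generated by the products
$\pd{\alpha}\pd{\alpha'}$ with $\alpha,\alpha'$ incomparable.
By \cite{stanley}, $\vol(A)$ is the number of maximal chains of ${\cal J}(P)$.
For $\alpha\subset\alpha'$, let $\nu(\alpha,\alpha')$ be the number of maximal elements of
$\alpha'\setminus\alpha$.
Fix any term order with $\theta_\alpha>\theta_{\alpha'}$ for $\alpha\subsetneq\alpha'$.
The following basis and the relations in its proof are modeled on those of
Feichtner and Yuzvinsky \cite{fy} for Chow rings of atomic lattices.

\begin{theorem}\label{th:poset}
For every $\beta$, the standard monomials of $\tilde J_\beta$ are
\begin{equation}\label{eq:standard}
 \theta_{\alpha_1}^{k_1}\cdots\theta_{\alpha_l}^{k_l},\qquad
 \emptyset=\alpha_0\subsetneq\alpha_1\subsetneq\cdots\subsetneq\alpha_l,\qquad
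 1\leq k_i<\nu(\alpha_{i-1},\alpha_i),
\end{equation}
where $l\geq0$.
The same monomials in the $\pd{\alpha}$ form a basis of $R_n/R_nH_A(\beta)$.
\end{theorem}

{\it Proof}\/.
Fix $\alpha\subsetneq\alpha'$, put $\ell=\sum_{\gamma\supset\alpha'}\theta_\gamma$, and let $p$ run
over the maximal elements of $\alpha'\setminus\alpha$.
Consider a monomial of $\theta_\alpha\prod_p(E_p-\ell)$.
The union of its indices contains $\alpha'$, but no single index does.
So two of its indices are incomparable.
It follows that $\theta_\alpha\prod_p(\beta_p-\ell)\in\tilde J_\beta$.
The leading monomial of this element is $\theta_\alpha\theta_{\alpha'}^{\nu(\alpha,\alpha')}$.
If $\alpha=\emptyset$, the same argument applies without the factor $\theta_\alpha$.
Also, $\theta_\emptyset$ is the leading monomial of $E_0-\beta_0$.
Thus every standard monomial has the form (\ref{eq:standard}).

We count these monomials in the incidence algebra of ${\cal J}(P)$.
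Let $\zeta$ be the zeta function and $\chi$ the indicator function of the covering relation.
Then $\nu=\zeta\chi$.
The function $\eta=\zeta\chi-\zeta+1$ vanishes on the diagonal and takes the value
$\nu(\alpha,\alpha')-1$ off it.
So the number of monomials (\ref{eq:standard}) is the value at $(\emptyset,P)$ of
$$ (1-\eta)^{-1}\zeta=(\zeta(1-\chi))^{-1}\zeta=(1-\chi)^{-1}. $$
This is the number of maximal chains, which is $\vol(A)$.
By Corollary \ref{cor:indicial}, we have $\tilde J_\beta=J_\beta$, and all the monomials
(\ref{eq:standard}) are standard.
Finally, $x^k\partial^k=[\theta]_k$ is $\theta^k$ plus a combination of its proper divisors.
So these operators also give a basis of $\CC[\theta]/J_\beta$, and Corollary \ref{cor:indicial} proves the last claim.
\QED

\begin{example}\rm
If $P$ is a union of two chains, then $\nu\leq2$, and (\ref{eq:standard}) is the squarefree basis of
\cite[Theorem 3]{hnt}.
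If $P$ is the antichain $\{1,2,3\}$, we get
$\{1,\pd{12},\pd{13},\pd{23},\pd{123},\pd{123}^2\}$.
This basis was found by computer in \cite[Example 1]{hnt} for indeterminate parameters.
By Theorem \ref{th:poset}, it is a basis of the Pfaffian system for every $\beta$.
\end{example}

\end{document}
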